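# Cohomology rings and Shimura subvarieties of the moduli space of cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators and relations for the rational Chow rings of the Kirwan and toroidal compactifications of the moduli space of cubic threefolds, and show that they equal the cohomology rings. We prove that the cohomology of the toroidal compactification is spanned, in every degree, by closures of Shimura subvarieties. We also determine the ordinary cohomology of the ball quotient, of the stable locus and of the singular compactifications. Each of these has nonzero odd cohomology.

## 1. Introduction

The moduli space of smooth cubic threefolds has two families of compactifications. Invariant theory gives the quotient $\mathcal M^{GIT}$ with its stable locus $\mathcal M^s$ [All03], its blowup $\widehat{\mathcal M}$ at the chordal cubic, and the Kirwan blowup $\mathcal M^K$. Periods of cyclic cubic fourfolds give a ten-dimensional ball quotient $X=\mathcal B/\Gamma$ [ACT11, LS07], with Baily–Borel compactification $X^*$ and toroidal compactification $\overline X$.

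Casalaina-Martin, Grushevsky, Hulek and Laza [CGHL, Thm. 1.1] computed the intersection Betti numbers of all five compactifications. For $\mathcal M^K$ and $\overline X$ they found no odd cohomology, and even Betti numbers
$$1,\ 4,\ 6,\ 10,\ 13,\ 15,\ 13,\ 10,\ 6,\ 4,\ 1.\tag{1.1}$$
They also asked whether the cohomology of $X$ is generated by Shimura subvarieties, that is, by sub-ball quotients. We determine the rings behind (1.1) and answer this question.

Let $c_1,\dots,c_5$ be the Chern classes of the bundle of linear forms. Let $\delta,s,u$ be the exceptional divisors over the chordal, $2A_5$ and $3D_4$ cubics, and put $S=\mathbb Q[c_1,\dots,c_5,\delta,s,u]$.

**Theorem 1.1.** *For $Y=\mathcal M^K$ and $Y=\overline X$ there are ring isomorphisms*
$$S/I_Y\cong A^*(Y)\cong H^*(Y),$$
*where $I_Y$ is the ideal written out in §2.3. Moreover,*
$$A^*(X)=H^{ev}(X)=S/(I_Y,s,u),\qquad A^*(\mathcal M^s)=H^{ev}(\mathcal M^s)=S/(I_Y,\delta,s,u).$$

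**Theorem 1.2.** *For every $k$, the space $A^k(\overline X)=H^{2k}(\overline X)$ is spanned by closures of Shimura subvarieties of $X$ of codimension $k$. In particular, Shimura subvarieties span the even cohomology of $X$.*

No boundary classes or products are needed in Theorem 1.2. For $X$ itself, the word "even" cannot be dropped.

**Theorem 1.3.** *The ordinary Betti numbers of the open and singular models in even degrees are*
$$\begin{array}{l|ccccccccccc}
j&0&2&4&6&8&10&12&14&16&18&20\\\hline
\dim H^j(X)&1&2&3&5&6&7&5&3&2&1&0\\
\dim H^j(\mathcal M^s)&1&1&2&3&4&4&3&1&1&0&0\\
\dim H^j(X^*)&1&1&2&3&5&7&6&5&3&2&1\\
\dim H^j(\widehat{\mathcal M})&1&2&2&3&5&7&6&5&3&2&1\\
\dim H^j(\mathcal M^{GIT})&1&1&1&1&3&4&4&3&2&1&1
\end{array}$$
*and $H^{2k}$ is of type $(k,k)$. The only odd cohomology groups are $H^{15}=\mathbb Q(-8)$ and $H^{19}=\mathbb Q(-10)$ for the first two spaces, and $H^5=\mathbb Q(-2)$ for the last three. The even cohomology rings of the last three are, in order, the subrings*
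$$\mathbb Q\oplus\operatorname{Ann}(s,u),\qquad \mathbb Q\oplus\mathbb Qc_1\oplus\operatorname{Ann}(s,u),\qquad \mathbb Q\oplus\mathbb Qc_1\oplus\operatorname{Ann}(\delta,s,u)$$
*of $H^*(\overline X)$.*

**Convention 1.4.** Chow and cohomology groups have rational coefficients. Chow groups of quotient stacks are those of [EG98]. The degree of a Chow class is its codimension.

The closest computations of rings concern K3 surfaces of degree two [COP] and plane quartics [AL26, DG26]. Like these papers, we obtain relations by pushing forward from incidence varieties. Weighted Kirwan blowups are used for quartics in [AL26]. Toroidal compactifications of moduli of points and of cubic surfaces are compared with other models in [GKS21, CGHL22].

For compact ball quotients, Bergeron, Millson and Moeglin [BMM16] use special cycles to prove the Hodge conjecture outside the middle third of the degrees. Greer and Tayou [GT25] prove modularity results for special cycles on toroidal compactifications. Theorem 1.2 concerns a single quotient, but covers all degrees and holds in the Chow ring. Its proof combines the loci of $A_k$ singularities, the standard product formula for special cycles (cf. [YZZ09]), and Borcherds products.

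Section 2 collects preliminaries and states the relations. Section 3 computes $A^*(X)$, and Section 4 treats the two smooth models. Section 5 completes the proofs of Theorems 1.1 and 1.3, and Section 6 proves Theorem 1.2. The numbers (1.1) are used only for the table in Theorem 1.3.

## 2. Preliminaries

### 2.1. The stack of cubic forms

The facts in §§2.1–2.2 are taken from [All03, ACT11] and [CGHL, Chs. 2, 4 and App. B].

Let $W$ be the space of cubic forms in $x_0,\dots,x_4$, and let $G=\mathrm{GL}_5$. On $[W/G]$, let $E$ be the bundle of linear forms, with Chern classes $c_i$ and Chern roots $\xi_0,\dots,\xi_4$. A cubic is stable if and only if its singularities are of types $A_1,\dots,A_4$.

The chordal cubic has transversal $A_1$ singularities along a rational normal curve $C$. Its stabilizer is $\mathrm{PGL}_2\times\mu_3$, and restriction to $C$ identifies the normal space to its orbit with the binary forms of degree $12$. Blowing up this orbit in $W^{ss}$ gives an exceptional divisor $\mathcal H=[\mathbb P^{12}/(\mathrm{PGL}_2\times\mu_3)]$, of class $\delta$. In degrees at most $12$ we have
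$$A^*(\mathcal H)=\mathbb Q[\delta,t^2],\qquad c(E)|_{\mathcal H}=(1-t^2)(1-4t^2).\tag{2.1}$$

Let $\widehat{\mathcal X}$ be the semistable locus of the blown-up stack. Its good moduli space is $\widehat{\mathcal M}$. Its stable locus has coarse space $X=\mathcal M^s\sqcup D_h$, where $D_h$ parametrizes binary forms with roots of multiplicity at most $5$. The complement of $X$ in $\widehat{\mathcal M}$ is the disjoint union of a $\mathbb P^1$ and a point, which map to the two cusps of $X^*$. The complement of $\mathcal M^s$ in $\mathcal M^{GIT}$ has the same form.

### 2.2. The strictly polystable loci

The strictly polystable points of $\widehat{\mathcal X}$ form two disjoint smooth substacks $Z_A$ and $Z_D$.

The stack $Z_A$ is the quotient of the space of forms
$$a_0x_2^3+a_1x_0x_3^2+a_2x_1^2x_4+a_3x_0x_2x_4+a_4x_1x_2x_3,\qquad a_1a_2a_3\ne0,\quad (a_0,a_4)\neq0,$$
by the diagonal torus and the involution $x_i\leftrightarrow x_{4-i}$. It meets $\mathcal H$ transversally along $4a_0a_1a_2+a_3a_4^2=0$, where the two $A_5$ points become two sextuple roots.

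The conditions on the $a_i$ show that the double cover ordering these two points has Chow ring $\mathbb Q[c,t]/(c^2)$, with
$$(\xi_0,\dots,\xi_4)=(2t-c,\ t+\tfrac c2,\ 2c,\ -t+\tfrac c2,\ -2t-c),\qquad \delta=6c.\tag{2.2}$$
The involution is $t\mapsto -t$, and $c_1=c$, $c_2=-5t^2$. At the two points, $\mathcal O(1)$ has class $\pm2t-c$ and the kernel of the Hessian has class
$$n_\pm=\pm t-\tfrac32c.$$

The stack $Z_D$ classifies the stabilizer of $x_0x_1x_2+x_3^3+x_4^3$. This group has $108$ components, and its identity component is a two-dimensional torus. Here
$$(\xi_0,\dots,\xi_4)=(\tau_1,\tau_2,\tau_3,0,0),\qquad \tau_1+\tau_2+\tau_3=0,\qquad\delta=0,\tag{2.3}$$
and $A^*(Z_D)$ consists of the symmetric polynomials in the $\tau_i$.

The singular points deform simultaneously versally. Thus a Luna slice at a point of $Z_A$ or $Z_D$ is a sum $N_0\oplus\bigoplus_iN_i$, where $N_0$ is tangent to the center and $N_i$ is the miniversal base of the $i$-th $A_5$ or $D_4$ point. The Chern roots of these bases are
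$$2n_\pm,\ 3n_\pm,\ 4n_\pm,\ 5n_\pm,\ 6n_\pm\qquad\text{and}\qquad \tau_i,\ 2\tau_i,\ 2\tau_i,\ 3\tau_i.\tag{2.4}$$
In the first case they belong to $y^4,y^3,y^2,y,1$ in the unfolding of $y^6$. In the second case, for $i=1$, they belong to $x_0x_3x_4,\ x_0^2x_3,\ x_0^2x_4,\ x_0^3$.

The non-stable locus in the slice is the union of the subspaces on which one $N_i$-component, $i\neq0$, vanishes. Since every point of $\widehat{\mathcal X}$ specializes to a polystable one, nothing worse than $A_5$, $D_4$ or a sextuple root occurs on $\widehat{\mathcal X}$.

### 2.3. The relations

Define $m_k\in S$ by
$$\sum_{k\ge0}m_k\zeta^{k+1}=\frac{48c_1\zeta-24c_2\zeta^2+36c_3\zeta^3-30c_4\zeta^4+33c_5\zeta^5}{1-c_1\zeta+c_2\zeta^2-c_3\zeta^3+c_4\zeta^4-c_5\zeta^5}-\frac{22\delta\zeta-4\delta^2\zeta^2}{1+\frac45c_2\zeta^2}.\tag{2.5}$$
Let $\langle\,\cdot\,\rangle:S[z]\to S$ be the $S$-linear map with $\langle z^k\rangle=m_k$. Put $\ell_j=\frac{6-j}2z+jc_1-\delta$, and
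$$\begin{aligned}
r_1&=5z^3+3c_1z^2+(2c_1^2+4c_2)z+4(c_1c_2-c_3),\\
r_2&=\ell_2\ell_3\ell_4\ell_5-\tfrac32z\,r_1,\\
r_3&=(z+c_1)(11z^4-10c_1z^3+12c_2z^2-8c_3z+16c_4)-(3z^2+4c_2)r_1,\\
r_4&=\ell_2\ell_3(z+4c_1)(5z^2+10c_1z+16c_1^2+4c_2)-3(5z^2+4c_2)r_1.
\end{aligned}$$

The two models differ only in a choice of weights. Set $b_w=1$ for $Y=\mathcal M^K$ and $b_w=w$ for $Y=\overline X$. Define
$$P_A(n,s)=\prod_{w=2}^6(wn-b_ws),\qquad P_D(\tau,u)=\prod_{w=1,2,2,3}(w\tau-b_wu),$$
$$R_A=\left(\frac{\mathbb Q[c,t,s]}{(c^2,\ P_A(n_\pm,s))}\right)^{S_2},\qquad R_D=\left(\frac{\mathbb Q[\tau_1,\tau_2,\tau_3,u]}{(\sum\tau_i,\ P_D(\tau_i,u))}\right)^{S_3}.$$
The substitution (2.2) with $u\mapsto0$ defines a surjection $\varphi_A:S\to R_A$. The substitution (2.3) with $s\mapsto0$ defines a surjection $\varphi_D:S\to R_D$.

Finally, put $\epsilon_{3,k}=\epsilon_{4,k}=0$ and
$$\epsilon_{1,k}=\sum_{i}\tau_i^k\big(P_D(\tau_i,u)-P_D(\tau_i,0)\big),\qquad \epsilon_{2,k}=\sum_\pm(\pm2t-c)^k\big(P_A(n_\pm,s)-P_A(n_\pm,0)\big).$$
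We read these as elements of $u\,\mathbb Q[u,c_2,c_3]$ and $s\,\mathbb Q[s,c_1,c_2]$, using $\prod(1+\tau_i)=1+c_2+c_3$, $c=c_1$ and $t^2=-c_2/5$.

The ideal $I_Y$ is generated by the following elements.

- **(R1)** $\delta c_1,\ \delta c_3,\ \delta c_5,\ \delta(25c_4-4c_2^2)$, together with $s\ker\varphi_A$ and $u\ker\varphi_D$.
- **(R2)** $\langle z^kr_i\rangle+\epsilon_{i,k}$ for $1\le i\le4$ and $0\le k\le4$.
- **(R3)** $s\alpha-u\beta$, where $\alpha\in R_A$ and $\beta\in R_D$ are the unique classes of degree $7$ satisfying $s\alpha=0$ in $R_A$, $u\beta=0$ in $R_D$, and $\int c_2\alpha=\int c_2\beta=1$.

The integrals on $R_A$ and $R_D$ are given explicitly in Remark 4.4.

### 2.4. The cycle class map

We use the following known argument (cf. [Kim09]).

**Lemma 2.1.** *Let the projective variety $Z$ be the coarse space of a smooth Deligne–Mumford stack. If $A^*(Z)$ is finite-dimensional, then $A^*(Z)\to H^*(Z)$ is an isomorphism.*

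*Proof.* Choose a countable algebraically closed field $k\subset\mathbb C$ over which $Z$ and generators of $A^*(Z)$ are defined. Every finitely generated extension $K/k$ embeds in $\mathbb C$, and $A^*(Z_K)\to A^*(Z_{\mathbb C})$ is injective. Hence $A^*(Z_k)\to A^*(Z_K)$ is surjective.

By localization and induction on the dimension of the image in one factor, $A^*(Z_k\times Z_k)$ is spanned by exterior products. Write the diagonal as $\sum a_i\times a_i'$. Then $x=\sum(\int xa_i)a_i'$ for every Chow or cohomology class $x$, which proves both injectivity and surjectivity. ∎

## 3. The Chow ring of the ball quotient

**Proposition 3.1.** *We have $A^*(X)=S/(I_Y,s,u)$ and $A^*(\mathcal M^s)=S/(I_Y,\delta,s,u)$. The pushforward $A^*(D_h)\to A^{*+1}(X)$ is injective.*

We will deduce this from two lemmas on the universal singular locus.

### 3.1. The universal singular locus

Let $z=c_1(\mathcal O(1))$ on the universal $\mathbb P^4$-bundle. Over $[W/G]$, let $\Sigma$ be the stack of pairs $(f,p)$ with $f$ singular at $p$. We also write $\Sigma$ for its strict transform over the blowup. Let $\nu$ be the projection to the base.

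Near a point where the Hessian has corank at most one, the splitting lemma writes the family as a nondegenerate quadratic form in three variables plus a function $\phi(y)$. Away from $\mathcal H$, put $\psi=\phi$. Near $\mathcal H$, write $f=f_0+\varepsilon g$ with $f_0$ chordal. Then $\phi=\varepsilon\psi$, where $\psi|_{\varepsilon=0}=g|_C$.

In both cases $\Sigma$ is given by $\psi=\psi'=0$. It is smooth, and meets $\mathcal H$ transversally in the locus of binary forms with a marked double root. Inside the locus of corank at most one, define
$$\Sigma_k=\{\psi=\psi'=\dots=\psi^{(k)}=0\},\qquad \Sigma^\circ=\Sigma_1\setminus\Sigma_5.$$

**Lemma 3.2.** *For $k\le 9$ we have $\nu_*z^k=m_k$ on the blowup. The same holds on $[W/G]$ with $\delta=0$.*

*Proof.* On $[W/G]$, the stack $\Sigma$ is the zero scheme of $df$, a section of $E\otimes\mathcal O(2)$. Therefore
$$\sum_k\nu_*(z^k)\zeta^{k+1}=\prod_i\frac{2+\xi_i\zeta}{1-\xi_i\zeta}-32,$$
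which is the first fraction in (2.5).

Over $\mathcal H$, the tangent bundle of $C$ has class $z/2$, so the double root locus has class $(3z-\delta)(\frac52z-\delta)$. Localization on $C$ gives
$$\nu_*F(z)|_{\mathcal H}=\sum_\pm F(\pm2t)\,\frac{(\pm6t-\delta)(\pm5t-\delta)}{\pm t}.\tag{3.1}$$
The generating series of the right side is $(120t^2\zeta^2-22\delta\zeta+4\delta^2\zeta^2)/(1-4t^2\zeta^2)$. This is exactly (2.5) after the substitution (2.1).

So $\nu_*z^k-m_k$ is the pushforward of a class $\gamma\in A^k(\mathcal H)$ with $\delta\gamma=0$. By (2.1), $\gamma=0$. ∎

### 3.2. The relations on the singular locus

The product formula for the classes of $A_k$ loci in the next proof is classical; see [Kaz03].

**Lemma 3.3.** *Over $[W/G]$, the kernel of $A^*(\Sigma)\to A^*(\Sigma^\circ)$ is generated by $r_1,\dots,r_4$ with $\delta=0$. Over $\widehat{\mathcal X}$, the classes $r_1,\dots,r_4$ vanish on $\Sigma^\circ$.*

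*Proof.* We remove the complement of $\Sigma^\circ$ in three steps.

*Corank at least two.* Let $K=\ker(E\to\mathcal O(1))$. The Hessian is a section of $\operatorname{Sym}^2K\otimes\mathcal O(1)$. The formal twist $K\otimes\mathcal O(\frac12)$ has Chern classes
$$e_1=z+c_1,\qquad e_2=z^2+\tfrac12c_1z+c_2,\qquad e_3=-\tfrac14z^3+\tfrac34c_1z^2+c_3,$$
$$16e_4=11z^4-10c_1z^3+12c_2z^2-8c_3z+16c_4.$$
In particular $r_1=4(e_1e_2-e_3)$.

Over $[W/G]$, the stack $\Sigma$ differs from the stack of such quadratic forms only by a vector bundle and a unipotent group, so the two have the same Chow ring. On the nondegenerate orbit the Chern roots are $(a,-a,b,-b)$, and the ideal of relations is $(e_1,e_3)$. On the orbit of corank one they are $(e_1,0,a,-a)$, and the ideal is $(e_4,r_1)$.

The normal class $2e_1$ of the second orbit is not a zero divisor in its Chow ring. Hence the ideal of relations on the union $\Sigma_1$ is the intersection
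$$(e_1,e_3)\cap(e_4,r_1)=(r_1,e_1e_4)=(r_1,r_3).$$
These relations pull back to $\Sigma_1$ over $\widehat{\mathcal X}$.

*A singular line.* The Hessian determinant has class $2z+2c_1$. On $\Sigma_2$ the kernel line $\kappa$ of the Hessian therefore satisfies $3z-2c_1(\kappa)=2z+2c_1$. For $k\geq3$, the derivative $\phi^{(k)}$ is a section of $\mathcal O(3)\otimes\kappa^{-k}$ on $\Sigma_{k-1}$. Dividing by the equation of $\mathcal H$, we see that for every $k\ge2$ the locus $\Sigma_k\subset\Sigma_{k-1}$ is cut out by a section of a line bundle of class $\ell_k$.

On $\Sigma_3$ we can write
$$f=x_0Q+x_1^2l+x_1f_2+f_3,$$
where $Q,l,f_2,f_3$ are forms in $x_2,x_3,x_4$ and $Q$ is nondegenerate. The linear form $l$ is a section of a bundle with Chern roots $m,m+a,m-a$, where $m=\frac z2+2c_1$ and $a^2=-e_2$. Its Euler class is
$$m(m^2+e_2)=\tfrac18(z+4c_1)(5z^2+10c_1z+16c_1^2+4c_2).$$

Over $[W/G]$, the locus $\{l=0\}$ has the same Chow ring as the orbit of corank one, and this ring is generated by restricted classes. Removing the locus therefore imposes exactly $r_4$, modulo $r_1$. Over $\widehat{\mathcal X}$ the locus is empty, because $l=0$ makes the cubic singular along a line. So $r_4$ vanishes on $\Sigma_1$ there too.

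*The rest of $\Sigma_5$.* The condition defining $\Sigma_4$ over $[W/G]$ is that $l$ be isotropic for the dual of $Q$. If $l\neq0$, we normalize $Q=x_3^2-x_2x_4$ and $l=x_4$. Then $\Sigma_5$ is given by the vanishing of the coefficient of $x_1x_2^2$.

Thus $\Sigma_5\setminus\{l=0\}$ is smooth, has class $\ell_2\ell_3\ell_4\ell_5$, and is the quotient of an affine space by a triangular group. The rational characters of that group are spanned by $z$ and $c_1$. Removing this locus imposes exactly $r_2$, modulo $r_1$. Over $\widehat{\mathcal X}$, the successive sections show that $\ell_2\ell_3\ell_4\ell_5$ is supported on $\Sigma_5$, so $r_2$ vanishes on $\Sigma^\circ$. ∎

### 3.3. Proof of Proposition 3.1

The non-stable locus of $[W/G]$ is the image of $\Sigma\setminus\Sigma^\circ$ under the proper map $\nu$. Proper surjections are surjective on rational Chow groups, and $1,z,\dots,z^4$ generate $A^*(\Sigma)$ over $\mathbb Q[c_1,\dots,c_5]$. Lemmas 3.2 and 3.3 therefore give the presentation of $A^*(\mathcal M^s)$.

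The same lemmas give a homomorphism $R:=S/(I_Y,s,u)\to A^*(X)$. Since $A^*(D_h)$ is generated by $\delta$ and $c_2$, localization shows that this map is surjective and that its kernel lies in $\delta R$.

By (3.1), the relations $\delta\langle z^kr_2\rangle$ for $k=0,1$ show that $\delta R$ is a quotient of
$$R_h=\mathbb Q[\delta,t^2]/(g_0,g_1),\qquad g_k=\sum_\pm\frac{(\pm2t)^k}{\pm t}\prod_{w=1}^6(\pm wt-\delta).$$
The $g_k$ have degrees $5$ and $6$ and no common zero besides the origin. Indeed, for $t\ne0$ both products would have to vanish, while $g_1=4\delta^6$ at $t=0$. So $R_h$ is an Artinian complete intersection with socle in degree $8$.

It remains to show that this socle survives in $A^*(X)$. Proposition 4.1 below, whose proof does not use this section, shows that the Hodge class on $\overline X$ is $\lambda=c_1-\delta/6$. It is pulled back from an ample class on $X^*$. Hence $\lambda$ annihilates all boundary classes, while $\int\lambda^9\delta>0$. It follows that $\delta^9=6^8\lambda^8\delta$ is nonzero on $X$.

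The kernel of the composite $R_h\to A^*(D_h)\to A^*(X)$ is thus an ideal not containing the socle, so it is zero. This proves all the assertions. ∎

## 4. The cohomology rings of the two smooth models

### 4.1. A common construction

In each slice of §2.2, give weight $b_w$ to a coordinate with root $wn_\pm$ or $w\tau_i$ in (2.4). Let $\mathcal Y^+\to\widehat{\mathcal X}$ be the resulting stack-theoretic weighted blowup of $Z_A\sqcup Z_D$.

For $b_w=1$ this is the ordinary blowup. For $b_w=w$ we must check independence of the coordinates. The connected stabilizer acts on the coordinates of $N_i$ by characters $w\chi_i$, and $\sum\chi_i=0$ is the only relation among the $\chi_i$. So a monomial of character $d\chi_i$ has weighted degree at least $d$. The ideal of weighted degree at least $d$ is therefore generated by the products of semi-invariants with characters $d_i\chi_i$, where $d_i\geq 0$ and $\sum d_i\ge d$. This description is intrinsic.

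Remove the strict transform of the non-stable locus from $\mathcal Y^+$. The result is a smooth Deligne–Mumford stack $\mathcal Y$. Its coarse space $Y$ is the relative Proj over $\widehat{\mathcal M}$ of the invariant part of the Rees algebra, so it is projective.

Let $\partial_A,\partial_D$ be the exceptional divisors, with classes $s,u$ on $\mathcal Y$. After ordering the singular points, each is a weighted projective bundle with the subbundles of classes $P_A(n_\pm,s)$, respectively $P_D(\tau_i,u)$, removed. The weighted projective bundle formula [AO] gives
$$A^*(\partial_A)=R_A,\qquad A^*(\partial_D)=R_D,$$
with restriction maps $\varphi_A$ and $\varphi_D$. For $b_w=1$ we have $Y=\mathcal M^K$ by [Kir85, Rei89].

**Proposition 4.1.** *For $b_w=w$ we have $Y\cong\overline X$ over $X^*$, and the Hodge class is $\lambda=c_1-\delta/6$.*

*Proof.* The map $\pi:Y\to X^*$ is an isomorphism over $X$ and contracts $\partial_A,\partial_D$ to the cusps.

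We first check that $-\partial_A-\partial_D$ is $\pi$-ample. The class $-u$ is ample on $\partial_D$ by construction. On $\partial_A$, the class $-s$ is relatively ample over the base curve. On the double cover,
$$-2s=(n_+-s)+(n_--s)+3c.$$
By (2.4), the bundle of functions of weighted degree $d$ on $N_\pm$, twisted by $dn_\pm$, is filtered by line bundles of degree zero. For sufficiently divisible $d$, its pullback surjects onto the line bundle of class $d(n_\pm-s)$. So $n_\pm-s$ is nef. Since $c$ is ample on the curve, $-s$ is ample on $\partial_A$.

Let $B$ be the branch $\mathbb Q$-divisor of $\mathcal B\to X$, so that $K_{X^*}+B=11\lambda$. The period map is an isomorphism of orbifolds on smooth cubics, and the ramification orders along the nodal divisor $D_n$ and along $D_h$ are $3$ and $6$ ([ACT11]; see also [CML09, §7]). The general cubic in $D_n$ and the general binary form in $D_h$ have no projective automorphisms. Thus $K_Y+B+\partial_A+\partial_D$ pulls back to
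$$K_{\mathcal Y}+\tfrac23D_n+\tfrac56\delta+s+u.$$

The chordal orbit has codimension $13$, and the weights at the other two centers sum to $40$ and $24$. The discriminants of $A_5$ and $D_4$ have weighted degrees $30$ and $12$. The discriminant of cubics has class $48c_1$ and multiplicity $22$ along the chordal orbit. Hence
$$K_{\mathcal Y}=-21c_1+12\delta+39s+23u,\qquad D_n=48c_1-22\delta-60s-36u.$$
The pullback above is therefore $11(c_1-\delta/6)$, which restricts to zero on $\partial_A$ and $\partial_D$. It differs from $11\pi^*\lambda$ by a combination of $s$ and $u$, and by ampleness that combination is zero. So $\lambda=c_1-\delta/6$, and $\partial_A,\partial_D$ have log discrepancy zero for $(X^*,B)$.

Let $T_A,T_D$ be the toroidal boundary divisors. The pair $(\overline X,B+T_A+T_D)$ is crepant over $(X^*,B)$. It is a finite quotient of a smooth variety with a smooth divisor, so it is purely log terminal. Thus $T_A$ and $T_D$ are the only divisors of log discrepancy zero.

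It follows that $Y\dashrightarrow\overline X$ is an isomorphism in codimension one. On both sides the negative of the boundary is ample over $X^*$, so both are the relative Proj of the same algebra. ∎

### 4.2. The correction terms

**Lemma 4.2.** *The relations (R2) hold in $A^*(Y)$.*

*Proof.* Over $\widehat{\mathcal X}$, the complement of $\Sigma^\circ$ is the disjoint union of the smooth loci $\Sigma_A=\Sigma_5$ and $\Sigma_D$, where $\Sigma_D$ is the locus of $D_4$ points. By Lemma 3.3, each $r_i$ is the pushforward of a class $\gamma_i$ on $\Sigma_A\sqcup\Sigma_D$.

Restrict to the marked points over $Z_A$ and $Z_D$. The normal Euler classes of $\Sigma_A$ and $\Sigma_D$ in $\Sigma$ become $\ell_2\ell_3\ell_4\ell_5=24n_\pm^4$ and $\tau_j^3$. Substituting (2.2) with $z=\pm2t-c$, and (2.3) with $z=\tau_j$, gives
$$(r_1,r_2,r_3,r_4)=(0,24n_\pm^4,0,0)\qquad\text{and}\qquad(r_1,r_2,r_3,r_4)=(\tau_j^3,0,0,0).$$
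The Euler classes are not zero divisors. So $(\gamma_1,\dots,\gamma_4)$ restricts to $(0,1,0,0)$ over $Z_A$ and to $(1,0,0,0)$ over $Z_D$.

Pull $z^k\gamma_i$ back to the strict transform of $\Sigma_A\sqcup\Sigma_D$ and push it forward to $\mathcal Y^+$. The resulting class $x$ vanishes on $\mathcal Y$, and equals $\langle z^kr_i\rangle$ away from the exceptional divisors.

The strict transforms meet the exceptional divisors of $\mathcal Y^+$ transversally, in the subbundles of classes $P_A(n_\pm,s)$ and $P_D(\tau_j,u)$. Before blowing up, the corresponding branches have normal Euler classes $P_A(n_\pm,0)$ and $P_D(\tau_j,0)$. Hence $x-\langle z^kr_i\rangle-\epsilon_{i,k}$ is supported on the exceptional divisors and restricts to zero on them.

On those divisors, $s$ and $u$ are not zero divisors. This is because the constant terms $\prod P_A(n_\pm,0)$ and $\prod P_D(\tau_j,0)$ of the projective bundle relations are not zero divisors. The self-intersection formula now gives $x=\langle z^kr_i\rangle+\epsilon_{i,k}$. ∎

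**Lemma 4.3.** *The cokernel of $\rho=(\varphi_A,\varphi_D):S\to R_A\oplus R_D$ has dimension one in degrees $0$ and $2$, and vanishes in all other degrees.*

*Proof.* The image contains $sR_A\oplus uR_D$. For either choice of weights,
$$R_A/(s)=\mathbb Q[c,t^2]/(c^2,ct^4,t^6),\qquad R_D/(u)=\mathbb Q[c_2,c_3]/(c_2^2,c_2c_3,c_3^2).$$
These rings have bases $1,c_1,c_2,c_1c_2,c_2^2$ and $1,c_2,c_3$. Their direct sum is spanned by the images of $c_1$ in degree $1$, of $c_1c_2$ and $c_3$ in degree $3$, and of $c_2^2$ in degree $4$. In degrees $0$ and $2$ the image is spanned by $(1,1)$ and $(c_2,c_2)$, because $c_1^2$, $c_1\delta$ and $\delta^2$ map to zero. ∎

### 4.3. Proof of Theorem 1.1 for the smooth models

Proposition 3.1, localization and the surjectivity of $\varphi_A,\varphi_D$ show that $S\to A^*(Y)$ is surjective. By Lemma 2.1, the Chow and cohomology rings agree for $Y$, $\partial_A$ and $\partial_D$. In particular these rings satisfy Poincaré duality.

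The relations (R1) hold by (2.1) and the projection formula, and (R2) holds by Lemma 4.2. By Proposition 3.1, any further relation is congruent modulo these to $sx+uy$, where $(x,y)$ lies in the kernel of the Gysin map $R_A\oplus R_D\to A^*(Y)$.

The Gysin map is the transpose of $\rho$. By Lemma 4.3 its kernel has dimension one in degrees $7$ and $9$, and is zero otherwise. The proof of that lemma shows that $\alpha$ and $\beta$ exist uniquely, and that $(\alpha,-\beta)$ spans the kernel in degree $7$. Its nonzero multiple $c_2(\alpha,-\beta)$ spans the kernel in degree $9$. So (R3) is the only further relation. ∎

**Remark 4.4.** The integrals on the two boundary stacks are determined by
$$\int c\prod_\pm\prod_{w=3}^6(wn_\pm-b_ws)=\frac1{144\,b_2},\qquad \int\prod_i(2\tau_i-b_2u)^2(3\tau_i-b_3u)=\frac1{324}.$$

Three times the first class is the class of the point where $a_4=0$ and only the coordinates with $w=2$ are nonzero. Its stabilizer has order $2\,|\det(6c,\ 2n_+-b_2s,\ 2n_--b_2s)|=48b_2$, computed in the basis $\xi_1,\xi_3,s$. The second class is that of the point where only the coordinates with $w=1$ are nonzero. Its stabilizer has order $108\cdot3$.

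For $\overline X$, put $p_\pm=n_\pm-s$ and $v_i=\tau_i-u$. Then (R3) reads
$$40\,s\,c\,p_+^2p_-^2(p_+^2-p_+p_-+p_-^2)=u\,v_1v_2v_3\Big(2\sum_{i<j}v_i^2v_j^2-v_1v_2v_3\sum_iv_i\Big).$$

## 5. The cohomology of the open and singular models

We now prove Theorem 1.3 and the remaining statements of Theorem 1.1.

### 5.1. The ball quotient

The cohomology of $\overline X$ and of its boundary is algebraic. The Gysin sequence therefore gives $H^{ev}(X)=A^*(X)$. Regarding $\rho$ as a map on $H^*(\overline X)$, the sequence of the pair gives
$$H_c^{2k}(X)=\ker\rho^k,\qquad H_c^{2k+1}(X)=\operatorname{coker}\rho^k.$$
By Lemma 4.3, the odd groups are $H^1_c=\mathbb Q(0)$ and $H^5_c=\mathbb Q(-2)$.

The even Betti numbers of the whole boundary are $2,3,5,7,8,8,7,5,3,2$ [CGHL, §7.2]. Together with (1.1), this gives
$$\dim H^{2k}_c(X)=0,1,2,3,5,7,6,5,3,2,1\qquad(k=0,\dots,10).$$
Poincaré duality yields the cohomology of $X$.

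### 5.2. The stable locus

The Chow rings of the closure $\overline D_h$ and of its boundary $\overline D_h\cap\partial_A$ are generated by restrictions of $\delta,c_2,s$. Both are coarse spaces of smooth stacks, so Lemma 2.1 applies. The restriction map between them is surjective. The argument of §5.1 then gives $H^*(D_h)=A^*(D_h)$.

By Proposition 3.1, the Gysin map $H^*(D_h)\to H^{*+2}(X)$ is injective. Hence
$$H^{ev}(\mathcal M^s)=A^*(\mathcal M^s),\qquad H^{odd}(\mathcal M^s)=H^{odd}(X).$$
The complete intersection $R_h=A^*(D_h)$ has Hilbert function $1,1,2,2,3,2,2,1,1$. Shifting this by one place and subtracting it from the first row of the table gives the second row.

### 5.3. The singular compactifications

We obtain $X^*$ from $X$ by adding two points. We obtain $\widehat{\mathcal M}$ from $X$, and $\mathcal M^{GIT}$ from $\mathcal M^s$, by adding a point and a $\mathbb P^1$ on which $c_1$ is nonzero.

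In each case the sequence of the pair identifies the cohomology of the compactification with the compactly supported cohomology of the open part, up to the following changes: $H^1_c$ is removed, the unit is added, and in the last two cases $c_1$ is added. This gives the last three rows, their odd cohomology and their Hodge types.

Restriction from $H^*(\overline X)$ to each of $\partial_A$, $\partial_D$ and $\overline D_h$ separately is surjective, so each of the three Gysin maps is injective. A class therefore restricts to zero on one of these divisors exactly when it annihilates the class of that divisor. Thus $H_c^{ev}(X)=\operatorname{Ann}(s,u)$.

Finally, $H^{ev}_c(\mathcal M^s)$ is the kernel of $H^{ev}_c(X)\to H^{ev}_c(D_h)\subset H^*(\overline D_h)$, so it equals $\operatorname{Ann}(\delta,s,u)$. This gives the three subrings. ∎

## 6. Shimura subvarieties

Let $(\Lambda,h)$ be the Eisenstein lattice defining $X$, with signs chosen so that its signature is $(10,1)$. With the form $\frac23\operatorname{Re}h$, its underlying even lattice is $\Lambda_{\mathbb Z}=A_2\oplus2E_8\oplus2U$.

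Each cusp comes from a splitting of $\Lambda$ into a hyperbolic plane, with underlying lattice $2U$, and a definite lattice $\mathcal G$. Here $\mathcal G_{\mathbb Z}$ is $A_2\oplus2E_8$ for $T_A$, and an overlattice of $3E_6$ for $T_D$ [CGHL, §7.1].

For a positive definite sublattice $L\subset\Lambda$, let $Z_L\subset\overline X$ be the closure of the image of $\mathcal B\cap L^\perp$. Let $V\subset A^*(\overline X)$ be the span of all the $Z_L$. We will show that $V$ is a subring containing a set of generators.

### 6.1. Products

**Lemma 6.1.** *(a) Every product $Z_L\cdot Z_M$ is a linear combination of classes $\lambda^eZ_N$.*

*(b) Let $D$ be the closure in $\overline X$ of the $\mathbb Q$-divisor whose pullback to $\mathcal B$ is $\sum n_vv^\perp$, a sum over finitely many $\Gamma$-orbits of positive rational vectors. Then*
$$D\cdot Z_L\equiv-\Big(\sum_{v\in L\otimes\mathbb Q}n_v\Big)\lambda Z_L\pmod V.$$

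*Proof.* We may compute on the toroidal compactification for a neat normal subgroup of finite index. The stabilizer of $L^\perp$ then acts trivially on $L$. The sub-ball is cut out by the functions $h(\,\cdot\,,v)$, for $v$ in a basis of $L$, and these are sections of the dual of the Hodge bundle.

Near a boundary point there are standard coordinates $(q,x)$ with $x\in\mathcal G\otimes\mathbb C$, in which the boundary is $q=0$. Only translates of $L$ orthogonal to the isotropic line meet a small neighborhood of the cusp. In the canonical trivialization of the Hodge bundle, their equations are affine-linear in $x$ and independent of $q$.

So each compactified sub-ball quotient is a smooth variety mapping by a finite immersion, and its normal bundle is a sum of copies of the dual Hodge bundle. Any two branches meet cleanly, in the closure of a smaller sub-ball quotient, with no component in the boundary. The excess intersection formula gives (a).

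In (b), each hyperplane containing the sub-ball contributes $-\lambda Z_L$. All other hyperplanes meet it properly and contribute to $V$. ∎

### 6.2. The Hodge class and the boundary

**Proposition 6.2.** *The space $V$ is stable under multiplication by $\lambda$, $T_A$ and $T_D$.*

*Proof.* We construct enough linear relations among $\lambda Z_L$, $T_AZ_L$ and $T_DZ_L$ modulo $V$. Write CT for the constant term of a $q$-series, and a prime for $q\,d/dq$.

For a polynomial $P$ with integer coefficients, consider
$$F=P(j)\,\eta^{-24}\,(\theta_{E_6+\gamma})_{\gamma\in\mathbb Z/3}.$$
This is a weakly holomorphic form of weight $-9$ for the discriminant form opposite to that of $\Lambda_{\mathbb Z}$. For $v\in\Lambda_{\mathbb Z}^\vee$, let $a(v)$ be the coefficient of $q^{-v^2/2}$ in the component of $F$ indexed by $v$.

By [Bor98, Thm. 13.3], there is a meromorphic automorphic form on the type IV domain of $\Lambda_{\mathbb Z}$ with weight $a(0)/2$ and divisor $\frac12\sum_{v^2>0}a(v)v^\perp$. No $v^\perp$ contains $\mathcal B$. Restricting the form to $\mathcal B$ gives a relation
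$$\tfrac12a(0)\lambda=D+o_A(P)\,T_A+o_D(P)\,T_D\tag{6.1}$$
in $A^1(\overline X)$, with $D$ as in Lemma 6.1(b) and $n_v=a(v)/2$.

*The boundary coefficients.* We compute these up to a constant; compare [BHKRY]. Restrict (6.1) to the abelian variety covering one boundary divisor. There $\lambda$ vanishes, and the normal bundle has as Chern class a negative multiple of $h|_{\mathcal G}$.

The hyperplanes through the cusp that lie over a given nonzero $v\in\mathcal G_{\mathbb Z}^\vee$ cut out the preimage of a fixed lattice in $\mathbb C$ under $x\mapsto h(x,v)$. The Chern class of this divisor is a fixed positive multiple of $|h(x,v)|^2$. Taking traces of these Hermitian forms shows that the boundary coefficient is a positive constant, independent of $P$, times
$$\sum_{v\in\mathcal G_{\mathbb Z}^\vee}a(v)\frac{v^2}2=\operatorname{CT}\sum_\gamma F_\gamma\,\theta'_{\mathcal G+\gamma}.$$

The Serre derivative $\theta'_{\mathcal G}-\frac34E_2\theta_{\mathcal G}$ is modular of weight $11$. Its pairing with $F$ has weight $2$, and hence zero constant term. The expression above therefore equals
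$$\tfrac34\operatorname{CT}\big(P(j)\,E_2\,\theta_N\,\eta^{-24}\big),$$
where $N$ is the Niemeier lattice obtained by gluing $E_6$ and $\mathcal G_{\mathbb Z}$. Its root system is $3E_8$ or $4E_6$, with $720$ or $288$ roots. So $\theta_N\eta^{-24}$ is $j$ or $j-432$. For positive constants $\kappa_A,\kappa_D$ we obtain
$$o_A(P)=\kappa_A\operatorname{CT}\big(P(j)\,jE_2\big),\qquad o_D(P)=\kappa_D\operatorname{CT}\big(P(j)\,(j-432)E_2\big).$$

*Multiplying by $Z_L$.* Let $\Theta_L$ be the theta series of the even lattice obtained by gluing $E_6^\vee$ to $(L\otimes\mathbb Q)\cap\Lambda_{\mathbb Z}^\vee$ along their maps to $\mathbb Z/3$. It has weight $3+\operatorname{rk}L$. Lemma 6.1(b) and (6.1) give
$$w_L(P)\,\lambda Z_L\equiv o_A(P)\,T_AZ_L+o_D(P)\,T_DZ_L\pmod V,\tag{6.2}$$
where
$$w_L(P)=\tfrac12\sum_{v\in(L\otimes\mathbb Q)\cap\Lambda_{\mathbb Z}^\vee}a(v)=\tfrac12\operatorname{CT}\big(P(j)\,\Theta_L\,\eta^{-24}\big).$$

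*Independence.* We claim that $w_L,o_A,o_D$ are linearly independent functions of $P$. A linear relation among them gives a series
$$g=\mu_1\Theta_L\eta^{-24}+\big(\mu_2j+\mu_3(j-432)\big)E_2$$
with $\operatorname{CT}(P(j)g)=0$ for all $P$. The series $j'$ has the same property.

Subtract a multiple of $j'$ from $g$ to remove its pole. The resulting power series must vanish, as one sees by taking $P$ of degree equal to its order. So $g$ is modular of weight $2$.

The form $\Theta_L\eta^{-24}$ has weight $\operatorname{rk}L-9\le1$, and quasimodular forms of different weights are linearly independent. Hence $\mu_1=0$. Since $E_2$ is not modular, also $\mu_2=\mu_3=0$. This proves the claim.

Varying $P$ in (6.2) now shows that $\lambda Z_L$, $T_AZ_L$ and $T_DZ_L$ all lie in $V$. ∎

### 6.3. Proof of Theorem 1.2

By Lemma 6.1(a) and Proposition 6.2, $V$ is a subring. It contains $1=Z_0$, and hence $s$ and $u$, which are multiples of $T_A$ and $T_D$. It contains $\delta$, because $D_h$ is a Shimura subvariety.

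Near a stable cubic, $\mathcal B$ is a Galois cover of the deformation space, branched along the discriminant. Its group is generated by reflections in rational hyperplanes [ACT11]. The analytic type of the discriminant is therefore constant along the open part of each intersection of mirrors. That type determines the singularities of the cubic, since an $A_k$ point gives a branch of multiplicity $k$. It follows that the locus $\nu(\Sigma_k)$ in $\mathcal M^s$ is a union of open subsets of Shimura subvarieties.

For $1\le k\le5$, the class $\nu_*[\Sigma_k]=\langle\ell_2\cdots\ell_k\rangle$ on $\mathcal M^s$ thus lies in the image of $V$. For $k=5$ it is zero. By (2.5), this class is a nonzero multiple of $c_k$ plus a polynomial in $c_1,\dots,c_{k-1}$. So $V$ surjects onto
$$A^*(\mathcal M^s)=A^*(\overline X)/(\delta,s,u).$$
Since $V$ is a graded subring containing $\delta,s,u$, induction on the degree gives $V=A^*(\overline X)$. The statement for $X$ follows by restriction. ∎
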